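# A short proof that $H\mathbb Z/4$ is not an $\mathbb E_2$-Thom spectrum

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ji proved that $H\mathbb Z/4$ is not an $\mathbb E_2$-Thom spectrum over the $2$-local or the $2$-complete sphere. We give a short proof. We construct a single map from $\Sigma\mathbb RP^2$ to the base space and show that it is both zero and nonzero on $H_3(-;\mathbb F_2)$.

## 1. Introduction

Throughout, $R$ is either $\mathbb S_{(2)}$ or $\mathbb S^\wedge_2$. The *Thom spectrum* of a map $f\colon X\to \operatorname{Pic}(R)$ is
$$Mf=\operatorname{colim}\big(X\to \operatorname{Pic}(R)\to \operatorname{Mod}_R\big).$$
It is an *$\mathbb E_2$-Thom spectrum* if $f$ is a map of $\mathbb E_2$-spaces.

Mahowald [Ma] (for $p=2$) and Hopkins (for odd $p$) showed that $H\mathbb Z/p$ is an $\mathbb E_2$-Thom spectrum over the $p$-complete sphere. Kitchloo [Ki] realized $H\mathbb Z/p^k$ as an $\mathbb E_2$-Thom spectrum over the $p$-local sphere for all $(p,k)\ne(2,2)$. Ji [Ji] proved that the remaining case is impossible. We prove Ji's theorem in the following form.

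**Theorem.** *Let $R=\mathbb S_{(2)}$ or $\mathbb S_2^\wedge$. There is no $\mathbb E_2$-map $f\colon X\to\operatorname{Pic}(R)$ with*
$$\pi_0Mf\cong\mathbb Z/4\qquad\text{and}\qquad \pi_1Mf=\pi_2Mf=\pi_3Mf=0 .$$
*In particular, no $\mathbb E_2$-Thom spectrum over $R$ is equivalent to $H\mathbb Z/4$, even as a spectrum.*

**The previous proof.** To my knowledge, Ji's is the only earlier proof. It constructs a class $\alpha\in H^3(B^2X;\mathbb F_2)$ and computes $\alpha^2$ in two ways.

- The proof that $\alpha^2\neq0$ uses the multiplicative Thom isomorphism, the Dyer–Lashof operations on $H_*(H\mathbb Z/4;\mathbb F_2)$, and a chain-level argument in the bar construction.
- The proof that $\alpha^2=0$ determines the first two $k$-invariants of a cover of $\mathfrak{gl}_1\mathbb S_2^\wedge$. It uses a $k$-invariant calculation of Kitchloo, a formula for the action of $\eta$ on spectra of units, and the value of a power operation on the unit $5$.

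**What is new.** The contribution of this note is the proof. I keep two ideas from [Ji] and reprove both: some loop in $X$ has monodromy $5 \bmod 8$, and the power operation on such a unit is nonconstant over $\mathbb RP^2$, as one sees in $KO$-theory. The new idea is to use that operation to map $\Sigma\mathbb RP^2$ into $X$ itself. The relative Hurewicz theorem and a comparison with the cofibre of $\eta$ then replace the rest of the argument.

The proof uses no $k$-invariants, Dyer–Lashof operations, bar construction or ring structure on $Mf$, and no knowledge of the homology of $H\mathbb Z/4$. It treats both base rings at once.

## 2. Notation and standard facts

Homology has coefficients in $\mathbb F_2$ unless otherwise indicated. Put $\Lambda=\pi_0R$, which is $\mathbb Z_{(2)}$ or $\mathbb Z_2$. The groups $\pi_1R$ and $\pi_2R$ have order $2$, with generators $\eta$ and $\eta^2$.

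Let $B=BGL_1R$ be the unit component of $\operatorname{Pic}(R)$. It is an infinite loop space, and $\Omega B=GL_1R$ is the union of the invertible components of the multiplicative $\mathbb E_\infty$-space $\Omega^\infty R$. Thus $[W,GL_1R]=R^0(W)^\times$, and
$$\pi_1B=\Lambda^\times,\qquad \pi_2B=\mathbb Z/2,\qquad \pi_3B=\mathbb Z/2 .$$
The $J$-homomorphism $J\colon BO\to B$ sends the generator of $\pi_1BO$ to $-1$ and is an isomorphism on $\pi_2$. Recall that $\pi_3BO=0$.

**Thom spectra.** We use three formal consequences of the definition of $M\xi$, for a map $\xi\colon Z\to B$ (see [ABGHR] for background).

* **(T1)** If $Z$ is connected, then $\pi_0M\xi=\Lambda/(u-1 : u\in \xi_*\pi_1Z)$. Indeed $M\xi=R_{h\Omega Z}$, so its $\pi_0$ is the group of coinvariants.
* **(T2)** There is an isomorphism $\pi_*(H\mathbb F_2\otimes_RM\xi)\cong H_*(Z)$, natural for maps over $B$. Indeed $H\mathbb F_2\otimes_R-$ preserves colimits and $BGL_1H\mathbb F_2$ is contractible.
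* **(T3)** If $Z=\Sigma W$ and $\xi$ is adjoint to $1+c$ with $c\in\widetilde R^0(W)$, then $M\xi$ is the cofibre of $c\colon R\otimes\Sigma^\infty W\to R$. Indeed $\Sigma W$ is a union of two cones, so $M\xi$ is the pushout of the maps $1$ and $1+c$ from $R\otimes\Sigma^\infty_+W$ to $R$.

**The power operation.** A point $g$ of an $\mathbb E_3$-space $G$ determines a map
$$P(g)\colon\ \mathbb RP^2\simeq \mathbb E_3(2)/\Sigma_2\longrightarrow G,\qquad \mu\longmapsto\mu(g,g),$$
and this construction is natural for $\mathbb E_3$-maps. Taking $G=\Omega^\infty R$ with its multiplicative structure gives a function $P\colon\Lambda\to R^0(\mathbb RP^2)$. This is the usual quadratic power operation, restricted to $\mathbb RP^2\subset B\Sigma_2$. We have $P(1)=1$, the class $P(a)$ restricts to $a^2$ at the base point, and
$$P(a+b)=P(a)+P(b)+ab\,t \tag{1}$$
by [BMMS, VIII.1.4]. Here $t\in\mathbb S^0(\mathbb RP^2)$ is the transfer of $1$ along the double cover $S^2\to\mathbb RP^2$.

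In $KO$-theory, the transfer along a finite cover is the direct image of vector bundles ([KP]; see also [BG, §7]). So $t$ maps to $1+L\in KO^0(\mathbb RP^2)$, where $L$ is the tautological line bundle.

## 3. The proof

Let $q\colon\mathbb RP^2\to S^2$ collapse $\mathbb RP^1$, and let $e\colon S^3\to B$ be the nonzero element of $\pi_3B$. The proof consists of three lemmas about the map
$$\theta\colon\ \Sigma\mathbb RP^2\xrightarrow{\ \Sigma q\ }S^3\xrightarrow{\ e\ }B,$$
which is adjoint to $1+\eta^2q\in R^0(\mathbb RP^2)^\times$. Given $f\colon X\to B$, a *lift* of $\theta$ is a map $\varphi\colon\Sigma\mathbb RP^2\to X$ with $f\varphi\simeq\theta$.

**Lemma 1.** *If $f\colon X\to B$ is an $\mathbb E_2$-map and $f_*\pi_1X$ contains a unit $u\equiv5\pmod 8$, then $\theta$ has a lift.*

*Proof.* The cell structure of $\mathbb RP^2$ gives an exact sequence
$$0\to\pi_2R\xrightarrow{\ q^*\ }\widetilde R^0(\mathbb RP^2)\to\pi_1R\to0,$$
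and likewise for $\mathbb S$. Hence $\widetilde R^0(\mathbb RP^2)=\widetilde{\mathbb S}^0(\mathbb RP^2)$ is a group of order $4$. It contains $y=t-2$, and $2y$ is either $0$ or $\eta^2q$. The image of $2y$ in $KO$-theory is $2L-2$, which is nonzero because $w_2(L\oplus L)=w_1(L)^2\ne0$. Therefore $2y=\eta^2q$.

By (1), the function $a\mapsto P(a)-a^2-\binom a2y$ is an additive map $\Lambda\to\widetilde R^0(\mathbb RP^2)$. It vanishes on $1$ and on $4\Lambda$, so it is zero:
$$P(a)=a^2+\tbinom a2\,y\qquad\text{for all }a\in\Lambda. \tag{2}$$
Since $\binom u2\equiv2\pmod4$, we get $u^{-2}P(u)=1+2y=1+\eta^2q$.

Now $\Omega f\colon\Omega X\to GL_1R$ is an $\mathbb E_3$-map. Choose a loop $g\in\Omega X$ that maps to the component $u$. The map $g^{-2}P(g)\colon\mathbb RP^2\to\Omega X$ lands in the identity component, so we may deform it to a based map. By naturality, its composite with $\Omega f$ is $u^{-2}P(u)=1+\eta^2q$. Its adjoint is therefore a lift of $\theta$. $\square$

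The next lemma is the analogue for $B$ of the classical fact behind the first exotic characteristic class of Gitler and Stasheff [GS]. We prove it directly.

**Lemma 2.** *The map $\theta$ is nonzero on $H_3$.*

*Proof.* Since $\Sigma q$ is an isomorphism on $H_3$, we must show that $e_*[S^3]\ne0$. Suppose not, and take $B$ to be a CW complex. Then $e$ factors through a finite connected subcomplex $F$ in which $e_*[S^3]$ already vanishes. Let $A\subset\Lambda^\times$ be the subgroup generated by $-1$ and the image of $\pi_1F$, and let $B_A\to B$ be the corresponding covering space. The inclusion of $F$ lifts to $B_A$, so the Hurewicz map $\mathbb Z/2=\pi_3B_A\to H_3(B_A)$ is zero.

The abelian group $A$ is finitely generated, and its torsion subgroup is $\{\pm1\}$. So $A\cong\{\pm1\}\times\mathbb Z^n$. Using the multiplication of $B$, multiply $J$ by $n$ loops representing a basis of $\mathbb Z^n$. The resulting map lifts to a map
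$$V=BO\times(S^1)^n\longrightarrow B_A,$$
which is an isomorphism on $\pi_1$ and $\pi_2$. Regard it as an inclusion. The pair $(B_A,V)$ is $2$-connected, and since $\pi_3V=0$ we have $\pi_3B_A\cong\pi_3(B_A,V)$.

Any group action on $\mathbb Z/2$ by automorphisms is trivial, so the relative Hurewicz theorem [Ha, Theorem 4.37] gives $\pi_3(B_A,V)\cong H_3(B_A,V;\mathbb Z)$. Reducing mod $2$, the composite
$$\mathbb Z/2=\pi_3B_A\to H_3(B_A)\to H_3(B_A,V)$$
is an isomorphism. But its first map is zero, a contradiction. $\square$

**Lemma 3.** *Let $f\colon X\to B$ be any map with $\pi_1Mf=\pi_2Mf=\pi_3Mf=0$. Then every lift $\varphi$ of $\theta$ is zero on $H_3$.*

*Proof.* We work in $R$-modules. The lift induces a map $m\colon M\theta\to Mf$. By (T3), $M\theta$ is the cofibre of $\eta^2q\colon R\otimes\Sigma^\infty\mathbb RP^2\to R$. It is thus obtained from $R$ by attaching a $2$-cell and a $3$-cell.

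Let $C$ be the cofibre of $\eta\colon\Sigma R\to R$. Since $\eta^2q$ factors through $\eta$, the map $R\to C$ extends to $M\theta\to C$. Since $\pi_1Mf=0$, the map $m|_R$ extends to $C\to Mf$. The composite
$$M\theta\to C\to Mf$$
agrees with $m$ on $R$, so the difference of the two maps factors through $M\theta/R$. This quotient has cells only in dimensions $2$ and $3$, and $\pi_2Mf=\pi_3Mf=0$. The difference is therefore null.

So $m$ factors through $C$. As $C$ has cells only in dimensions $0$ and $2$, we have $\pi_3(H\mathbb F_2\otimes_RC)=0$. By (T2), $\varphi$ is zero on $H_3$. $\square$

**Proof of the Theorem.** Suppose that $f$ exists, and let $f_0\colon X_0\to B$ be its restriction to the unit component of $X$. Then $f_0$ is an $\mathbb E_2$-map and $Mf_0$ is a direct summand of $Mf$. In particular $\pi_iMf_0=0$ for $i=1,2,3$.

By (T1), $\pi_0Mf_0=\Lambda/I$, where $I$ is generated by the elements $u-1$ with $u\in (f_0)_*\pi_1X_0$. These elements are all even, so $\Lambda/I$ is a nonzero direct summand of $\mathbb Z/4$. Hence $\Lambda/I\cong\mathbb Z/4$ and $I=4\Lambda$. Some generator $u-1$ then lies in $4\Lambda$ but not in $8\Lambda$, which means that $u\equiv5\pmod8$.

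By Lemma 1, $\theta\simeq f_0\varphi$ for some $\varphi\colon\Sigma\mathbb RP^2\to X_0$. By Lemma 3, $\varphi$ is zero on $H_3$, and hence so is $\theta$. This contradicts Lemma 2. $\blacksquare$

**Remark.** Formula (2) shows why the argument singles out $\mathbb Z/4$. For $u\equiv1,3,5,7\pmod 8$, the class $u^{-2}P(u)-1$ equals $0,\,-y,\,2y,\,y$ respectively. Lemma 2 needs this class to be nonzero. Lemma 3 needs it to factor through $\eta$, which the elements $\pm y$ of order $4$ do not. Only $u\equiv5\pmod 8$ satisfies both conditions.
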